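\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\title[Three simple closed geodesics on thin two-spheres]{The lengths of three simple closed geodesics on thin two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Lusternik and Schnirelmann provides three simple closed geodesics in every Riemannian two-sphere. It is proved here that they can be chosen with lengths at most $D+C\omega$, $2D+C\omega$ and $2D+C\omega$, where $D$ is the diameter, $\omega$ is the first min-max width, and $C$ is a universal constant. No curvature assumption is made.

Since $\omega$ is at most a constant times the square root of the area, this determines the optimal asymptotic bounds for thin spheres: none of the three coefficients of $D$ can be lowered. The third coefficient was previously known to be at most $4$. The value $2$ is smaller than what the third min-max value of Lusternik and Schnirelmann can give.
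\end{abstract}

\maketitle

\section{Introduction}

Every Riemannian two-sphere $M$ contains at least three simple closed geodesics. This was discovered by Lusternik and Schnirelmann, and a complete proof follows from the work of Grayson \cite{Gra} on the curve shortening flow, see also \cite{DMMS}. The geodesics arise from min-max procedures over families of simple curves with one, two and three parameters. The argument gives no control on their lengths.

The problem of bounding lengths of closed geodesics by the diameter $D$ of $M$ goes back to Gromov. Croke \cite{Cro} found a closed geodesic of length at most $9D$. The constant was lowered to $5$ by Maeda \cite{Mae}, and to $4$ by Nabutovsky and Rotman \cite{NabRot} and Sabourau \cite{Sab}. These geodesics may have self-intersections. The value $2D$ suggested by the round sphere is not a valid bound, as Balacheff, Croke and Katz \cite{BCK} showed.

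Liokumovich, Nabutovsky and Rotman \cite{LNR} obtained the quantitative form of the theorem of Lusternik and Schnirelmann: there are three simple closed geodesics of lengths at most $5D$, $10D$ and $20D$. They also studied thin spheres, whose area $A$ is much smaller than $D^2$, and gave bounds which are asymptotic to $D$, $2D$ and $4D$ as $A/D^2\to 0$.

In the present work the optimal bounds for thin spheres are found. The error is measured by the first min-max width $\omega=\omega(M)$ of Almgren and Pitts, whose definition is recalled in Section \ref{sec-minmax}. All metrics are smooth, and closed geodesics are called distinct when their images are different.

\subsection{Theorem}\label{thm-main}
{\em There is a universal constant $C$ such that every Riemannian two-sphere contains three distinct simple closed geodesics whose lengths satisfy
$$
L(\gamma_1)\leq D+C\omega,\qquad L(\gamma_2)\leq 2D+C\omega,\qquad L(\gamma_3)\leq 2D+C\omega .
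$$}

Balacheff and Sabourau \cite{BalSab} proved that $\omega/\sqrt{A}$ is bounded by a universal constant on two-spheres. This gives the first assertion below.

\subsection{Corollary}\label{cor-main}
{\em Theorem \ref{thm-main} holds with $\sqrt{A}$ in the place of $\omega$. In both statements, none of the coefficients $1$, $2$, $2$ of the diameter can be replaced by a smaller number, whatever the value of $C$.}

The first two coefficients are those of \cite{LNR}. The new points are the coefficient $2$ for the third geodesic and the error term, which does not involve the diameter. By \cite{BCK}, an error term is necessary in the last two inequalities. The optimal constants in bounds involving the diameter alone are not determined here.

The examples behind Corollary \ref{cor-main} are a long ellipsoid of revolution and a starfish with three legs of length $H$, see Section \ref{sec-proof}. The starfish also shows the main difficulty. Its diameter is about $2H$. The three-parameter families of Lusternik and Schnirelmann always contain a curve through the tips of the three legs, so the third min-max value is at least about $3D$. Hence Theorem \ref{thm-main} cannot be proved by estimating that value.

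The proof starts by cutting $M$ along a short closed geodesic with at most one double point. The two or three resulting convex regions are swept out by short curves. If at most two of them are deep, these sweepouts are assembled into an efficient three-parameter family. If all three are deep, three one-parameter families are used instead, each passing over a different region. They are homologous in the space of all simple curves, but not among the curves below a suitable length, and this forces three different geodesics.

The construction of sweepouts from the convex regions determined by a stationary object is due to Croke \cite{Cro} and Calabi and Cao \cite{CalCao}. Donato and Montezuma \cite{DonMon} applied it to the free boundary networks which realize the width. The separate treatment of locally minimizing geodesics, and the use of a thin neighborhood of a meridian to carry long curves, are related to arguments in \cite{LNR}. The long ends attached in Section \ref{sec-attracting} are reminiscent of the cylindrical ends of Song \cite{Son}.

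\textbf{Organization of the paper.} Section \ref{sec-minmax} collects the required min-max theory and proves a Morse inequality for possibly degenerate geodesics. In Section \ref{sec-attracting}, short geodesics are found inside regions whose boundary attracts nearby curves. In Section \ref{sec-legs}, foliations of convex regions are assembled into a parametrization of the sphere. Section \ref{sec-three} produces the three geodesics. Section \ref{sec-proof} contains the proof of Theorem \ref{thm-main} and the two examples.

\section{Closed geodesics arising in min-max theory}\label{sec-minmax}

Consider the families $\{\Omega_t\}$, $t\in[0,1]$, of sets of finite perimeter which are continuous in $L^1$, go from $\emptyset$ to $M$, and have no concentration of boundary mass. The width $\omega(M)$ is the infimum, over these families, of the supremum of the perimeters.

A {\em figure eight} is a closed geodesic with exactly one self-intersection, which is a transverse double point. Chodosh and Mantoulidis \cite{ChoMan} proved that the $p$-th width of a surface is the total length of a finite collection of closed geodesics with multiplicities. Marx-Kuo, Sarnataro and Stryker \cite{MSS1}, \cite{MSS2} showed that the collection can be chosen with at most $p$ crossings. Only the following consequence for $p=1$ is needed.

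\subsection{Theorem}\label{thm-width}
{\em Every Riemannian two-sphere contains a closed geodesic of length at most $\omega$ which is either simple or a figure eight.}

Let $\Pi$ be the space of smooth unoriented simple closed curves in $M$, and let $\Pi^a$ be the set of those of length less than $a$. The next statement gathers standard facts, see \cite{Gra} and \cite{DMMS}.

\subsection{Theorem}\label{thm-flow}
{\em
\begin{enumerate}
\item[(a)] Under the curve shortening flow, a curve in $\Pi$ remains simple and its length does not increase. It either shrinks to a round point, or exists for all time and subconverges smoothly to a simple closed geodesic. Disjoint curves remain disjoint. A curve which bounds a convex disk and is not a geodesic becomes strictly convex and moves into the disk.
\item[(b)] Let $\ell>0$, and let $\mathcal N$ be a $C^1$ neighborhood of the possibly empty set of simple closed geodesics of length $\ell$. For some $\eta>0$, every compact family in $\Pi^{\ell+\eta}$ can be deformed into $\Pi^{\ell}\cup\mathcal N$ without increasing lengths.
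\item[(c)] Let $F$ be a diffeomorphism from the round sphere to $M$. If $L(F(\beta))\leq\Lambda$ for every round circle $\beta$, then $M$ has three distinct simple closed geodesics of length at most $\Lambda$. If this inequality holds for a nested family of circles sweeping the sphere out, then $M$ has at least one.
\end{enumerate}}

A simple closed geodesic is {\em isolated} if no other one is $C^1$ close to it. Part (a) of the next lemma is classical, see Bangert \cite{Ban}. Part (b) is an elementary case of the local theory of Gromoll and Meyer \cite{GroMey}.

\subsection{Lemma}\label{lem-local}
{\em Let $\gamma$ be an isolated simple closed geodesic of length $\ell$.
\begin{enumerate}
\item[(a)] A neighborhood of $\gamma$ is smoothly foliated by closed curves, one of which is $\gamma$, such that the curvature of each of the others vanishes nowhere.
\item[(b)] There are arbitrarily small $C^1$ neighborhoods $\mathcal N\subset\mathcal N'$ of $\gamma$, with $\mathcal N'$ contractible, such that $\mathcal N\cap\Pi^{\ell}$ meets at most two path components of $\mathcal N'\cap\Pi^{\ell}$.
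\end{enumerate}}

\begin{proof}
Write nearby curves as normal graphs of functions $u$ on $\gamma$, and take for $\mathcal N'$ a small convex set of such functions. Let $\lambda$ be the first eigenvalue of the Jacobi operator $-d^2/ds^2-K$, and let $\varphi>0$ be the corresponding unit eigenfunction.

Suppose that $\lambda<0$. The graphs of $s\varphi$, for small $s$, give (a). There is $s_0>0$ such that $s\mapsto L(u+s\varphi)$ is concave on $[-s_0,s_0]$ for all sufficiently $C^1$ small $u$. Hence $u$ can be moved to one of $u\pm s_0\varphi$ without increasing length. If $\mathcal N$ is small enough, the segment from there to $\pm s_0\varphi$ lies in $\Pi^\ell$. This gives (b).

Suppose that $\lambda\geq0$. The index form is coercive in $H^1$ on $\varphi^\perp$. Therefore $L$ is convex on each slice $s\varphi+\varphi^\perp$ of a small $C^1$ ball. By the implicit function theorem it has a critical point $u_s$ in each slice, depending smoothly on $s$, with $\partial_su_s=\varphi$ at $s=0$. The $L^2$ gradient of $L$ at $u_s$ is $f'(s)\varphi$, where $f(s)=L(u_s)$. Since $\gamma$ is isolated, $f'(s)\neq0$ for small $s\neq0$, and (a) follows. A curve $u\in\mathcal N\cap\Pi^\ell$ is joined to the minimizer $u_s$ of its slice by a segment in $\Pi^\ell$. Then $f(s)<f(0)$, and $f$ is monotone on each side of zero. So $u_s$ is joined in $\Pi^\ell$ to one of two fixed curves $u_{\pm s_0}$.
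\end{proof}

\subsection{Definition}
A side of an isolated simple closed geodesic $\gamma$ is {\em attracting} if the curvature vectors of the leaves on that side point towards $\gamma$. Otherwise it is {\em repelling}.

Fix $0<\delta<b$. For $a\in[\delta,b]$, let $V_b(a)$ be the image of the map
$$
H_1(\Pi^a,\Pi^\delta;\mathbb Z_2)\longrightarrow H_1(\Pi^b,\Pi^\delta;\mathbb Z_2).
$$
In particular, $V_b(\delta)=0$.

\subsection{Proposition}\label{prop-morse}
{\em Assume that $M$ has finitely many simple closed geodesics of length at most $b$. Then at least $\dim V_b(b)/V_b(a)$ of them have length in $[a,b)$.}

\begin{proof}
Fix $\ell\in[a,b)$, and let $\gamma_1,\dots,\gamma_m$, with $m\geq0$, be the simple closed geodesics of length $\ell$. Choose $\mathcal N_j\subset\mathcal N_j'\subset\Pi^b$ as in Lemma \ref{lem-local}. If $\mathcal N_j\cap\Pi^\ell$ meets two components of $\mathcal N'_j\cap\Pi^\ell$, fix a path $p_j$ in $\mathcal N_j'$ joining them. Otherwise put $p_j=0$.

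By Theorem \ref{thm-flow}(b), there is $\eta>0$ such that every class in $V_b(\ell+\eta)$ is represented in $\Pi^\ell\cup\bigcup_j\mathcal N_j$. After subdivision, the representative is a sum of paths in $\Pi^\ell$ and of paths in the sets $\mathcal N_j$ with endpoints in $\Pi^\ell$. Since $\mathcal N_j'$ is contractible, each path of the second kind is homologous to a chain in $\Pi^\ell$ plus a multiple of $p_j$. Given $m+1$ classes, some non-trivial combination of them involves no $p_j$. Thus
$$
\dim V_b(\ell+\eta)/V_b(\ell)\leq m .
$$
Chains are compact, so $V_b(\ell)$ is the union of the spaces $V_b(\ell')$ with $\ell'<\ell$. The result follows by letting $\ell$ increase from $a$ to $b$.
\end{proof}

\section{Regions with attracting boundary}\label{sec-attracting}

The geodesic of Theorem \ref{thm-width} may be simple and have an attracting side. The next result finds another short geodesic on that side.

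\subsection{Proposition}\label{prop-inside}
{\em Let $S\subset M$ be a disk or an annulus bounded by isolated simple closed geodesics, whose sides facing $S$ are attracting. Then the interior of $S$ contains a simple closed geodesic or a figure eight of length at most $\ell_0=2(\omega+L(\partial S))$.}

\begin{proof}
Near each boundary component, use the leaves of Lemma \ref{lem-local} and their orthogonal trajectories as coordinate curves. The metric becomes
$$
u^2dt^2+v^2d\theta^2,\qquad t\in[-1,0],
$$
where the boundary is $\{t=0\}$ and $v(0,\theta)$ is constant. Moreover $v_t<0$ for $t<0$, and $v_t=0$ for $t=0$. In this proof, $C'$ denotes constants which may depend on $M$, but not on the small parameter $\eta>0$.

Replace $u$ and $v$ by smooth functions $u_\eta$ and $v_\eta$ on $t\in[-1,T]$ with the following properties. They agree with $u$ and $v$ for $t\leq-\eta$. They are bounded in $C^1$ and bounded away from zero, uniformly in $\eta$. Finally,
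$$
-C'\eta\leq\partial_tv_\eta<0\qquad\text{for }t\geq-\eta .
$$
The number $T$ is fixed so that $\{t=T\}$ is farther than $\ell_0$ from $\{t=0\}$. Beyond $t=T$, let $v_\eta$ keep decreasing until the surface closes up smoothly at a tip. The result is a sphere $M_\eta$ with one or two long ends. In each end the sets $\{t\geq t_0\}$, $t_0\geq-1$, are strictly convex.

Sweep $M_\eta$ out by first growing the ends from their tips up to $\{t=0\}$, and then adding the sets $\Omega_t\cap S$, where $\{\Omega_t\}$ is a nearly optimal sweepout of $M$. This shows that $\omega(M_\eta)\leq\omega+L(\partial S)+o(1)$ as $\eta\to0$. For small $\eta$, Theorem \ref{thm-width} gives a simple closed geodesic or a figure eight $c$ in $M_\eta$ of length at most $\ell_0$. It remains to show that $c$ avoids the modified regions $\{t\geq-\eta\}$.

Suppose that it meets one of them. By convexity, $t$ has no local minimum along $c$ inside that end. So $c$ also reaches $\{t=-1\}$, and it stays in $\{t<T\}$. Parametrize $c$ by arc length, and put $p=u_\eta^2\dot t$. The geodesic equation gives
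$$
\dot p=u_\eta\,\partial_tu_\eta\,\dot t^{\,2}+v_\eta\,\partial_tv_\eta\,\dot\theta^2 .
$$
With $t^-=\max\{-t,0\}$, one has $|\partial_tv_\eta|\leq C'(\eta+t^-)$. Hence $y=|p|+t^-$ satisfies $|\dot y|\leq C'(y+\eta)$ as long as $t\geq-1$. At a point of $c$ where $t$ is largest, $y\leq\eta$. Since the length of $c$ is bounded, Gronwall's inequality gives $y\leq C'\eta$ along all of $c$. For small $\eta$, this contradicts the fact that $c$ reaches $\{t=-1\}$.
\end{proof}

\section{Convex regions and induced sweepouts}\label{sec-legs}

\subsection{Definition}
A smooth closed disk $R\subset M$ is an {\em $\ell$-leg} with {\em tip} $x\in int(R)$ if $R\setminus\{x\}$ is smoothly foliated by simple closed curves of length at most $\ell$, in such a way that:
\begin{enumerate}
\item[(a)] $\partial R$ is a leaf, and the leaves near $x$ are geodesic circles centered at $x$;
\item[(b)] some shortest path $\rho$ from $x$ to $\partial R$ is transverse to all the leaves.
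\end{enumerate}
The {\em depth} of the leg is $h=L(\rho)=d(x,\partial R)$.

\subsection{Lemma}\label{lem-leg}
{\em Let $R$ be a disk with smooth strictly convex boundary of length at most $\ell$. Assume that $R$ contains only finitely many simple closed geodesics of length at most $\ell$, and that none of them has two attracting sides. Then $R$ is a $2\ell$-leg.}

\begin{proof}
Under the curve shortening flow, $\partial R$ moves inwards through strictly convex curves of decreasing length. Suppose that it converges to a simple closed geodesic $\gamma$. The outer side of $\gamma$ is attracting, since on a repelling side the leaves of Lemma \ref{lem-local} are barriers. Hence the inner side is repelling. Continue inwards with the leaves on that side, which are strictly convex and shorter than $\gamma$, and restart the flow from one of them.

After finitely many steps the flow shrinks to a point. Stop it at a tiny strictly convex curve, and choose $x$ inside this curve. Let $\rho$ be a shortest path from $x$ to $\partial R$. The tiny disk is star-shaped with respect to $x$. So it can be foliated by curves transverse to the geodesics from $x$, which are geodesic circles near $x$.

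A geodesic cannot be tangent from the inside to a strictly convex leaf, and $\rho$ cannot be tangent to a closed geodesic leaf. Therefore $\rho$ crosses each leaf once, transversely. The foliation may fail to be smooth along finitely many leaves. The nearby leaves are $C^1$ small graphs over each of these, so the foliation can be smoothed in thin annuli by interpolating the graphs. This keeps the transversality and changes the lengths arbitrarily little.
\end{proof}

Let $c$ be a figure eight, or an isolated simple closed geodesic with two repelling sides. In the first case $M\setminus c$ consists of three disks, all of whose angles are less than $\pi$. Round their corners at a small scale, keeping them convex, and run the flow for a very short time. In the second case take one leaf close to $c$ on each side.

This gives disjoint strictly convex disks $R_1,\dots,R_k$, with $k=3$ or $k=2$, each of perimeter at most $L(c)$. They are called the {\em disks of $c$}. The closure $N$ of their complement is a neighborhood of $c$, as thin as desired. It is either an annulus, or a tiny disk around the double point with two thin bands attached.

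Fix, once and for all, three disjoint closed round caps $B_1,B_2,B_3$ in the round sphere. Let $P$ be the closure of the complement of $B_1\cup\dots\cup B_k$. By the description of $N$, there is a diffeomorphism $F_0:P\to N$ which takes $\partial B_i$ to $\partial R_i$ and whose differential is bounded by a universal constant times $L(c)$. The circles in $B_i$ concentric with it are called its {\em parallels}.

\subsection{Proposition}\label{prop-param}
{\em There is a universal constant $C_0$ with the following property. Suppose that the disks $R_i$, for $i$ in a subset $I\subset\{1,\dots,k\}$, are $2L(c)$-legs with tips $x_i$ and depths $h_i$. Then there is a diffeomorphism
$$
F:P\cup\bigcup_{i\in I}B_i\longrightarrow N\cup\bigcup_{i\in I}R_i
$$
which takes the center of $B_i$ to $x_i$, and such that every round circle $\beta$ in its domain satisfies
\begin{equation}\label{eq-circles}
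L(F(\beta))\leq C_0L(c)+2\sum_{i\in I(\beta)}h_i .
\end{equation}
Here $I(\beta)$ is the set of $i\in I$ such that $\beta$ meets the interior of $B_i$ and is not a parallel of $B_i$.}

\begin{proof}
The map $F_0$ is extended to one cap at a time, and the index $i$ is omitted. The idea is to send almost all of the cap close to $\rho$. The rest of the leg is covered by a thin neighborhood of a spiral, which no circle can follow.

Parametrize the leg by $\Phi(s,\theta)$, with $s\in[0,1]$ and $\theta\in\mathbb R/2\pi\mathbb Z$. The curves $\Phi(s,\cdot)$ are the leaves, and $\Phi(\cdot,0)$ traces $\rho$. Near $s=0$ these are geodesic polar coordinates. One can arrange that $|\partial_\theta\Phi|\leq L(c)$.

Identify $B$ with the unit disk by stereographic projection, and use polar coordinates $(r,\alpha)$. Round circles become circles or lines. After choosing orientations, $F_0=\Phi(1,\chi(\alpha))$ on $\partial B$, where $\chi$ is the increasing lift of a circle diffeomorphism and $|\chi(\alpha)-\alpha|\leq4\pi$.

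Given a small $\eta>0$, make the following choices.
\begin{itemize}
\item $\psi$ is the increasing lift of a circle diffeomorphism, with $|\psi(a)-a|\leq2\pi$. It sends the complement of the $\eta$-neighborhood of $\pi+2\pi\mathbb Z$ into the $\eta$-neighborhood of $2\pi\mathbb Z$.
\item $s(r)$ is an increasing diffeomorphism of $[0,1]$, linear near $0$. It satisfies $s'\leq3$ everywhere, and $s'\leq\eta$ outside $[\frac14,\frac34]$.
\item $\lambda_0,\lambda_1,\lambda_2$ is a partition of unity on $[0,1]$, independent of $\eta$. Here $\lambda_0=1$ near $0$, $\lambda_1=1$ on $[\frac14,\frac34]$, and $\lambda_2=1$ near $1$.
\end{itemize}
Define
$$
G(r,\alpha)=\Phi\big(s(r),\Theta(r,\alpha)\big),\qquad
\Theta=\lambda_0(r)\,\alpha+\lambda_1(r)\,\psi(\alpha-r)+\lambda_2(r)\,\chi(\alpha).
$$
This is a diffeomorphism from $B$ to $R$. It agrees with $F_0$ on $\partial B$, and it sends parallels to leaves. For any circle $\beta$,
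\begin{equation}\label{eq-two-terms}
L(G(\beta\cap B))\leq\int_{\beta\cap B}|\partial_s\Phi|\,|ds|+L(c)\int_{\beta\cap B}|d\Theta| .
\end{equation}

The last integral is bounded by a universal constant. Indeed, along $\beta\cap B$ the functions $r$, $\alpha$ and $\alpha-r$ have bounded variation and a bounded number of intervals of monotonicity. For $\alpha-r$, note that its critical points satisfy, in Cartesian coordinates,
$$
(x\dot y-y\dot x)^2=(x^2+y^2)(x\dot x+y\dot y)^2 .
$$
In a rational parametrization of $\beta$ this is a polynomial equation of bounded degree. It is not an identity, because the spirals $\alpha=\pm r+const$ contain no arc of a circle or line. On an interval where a function is monotone, composition with $\psi$ or $\chi$ increases its variation by at most $2\pi$. The bound follows, since $\psi(\alpha-r)-\alpha$ and $\chi(\alpha)-\alpha$ are bounded.

The first integral in (\ref{eq-two-terms}) is split into three parts. All error terms refer to $\eta\to0$ and are uniform in $\beta$.
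\begin{enumerate}
\item[(i)] The part where $r\notin[\frac14,\frac34]$ contributes $o(1)$, because $s'\leq\eta$ there.
\item[(ii)] Consider the part where $r\in[\frac14,\frac34]$ and $\alpha-r$ is not within $\eta$ of $\pi$, modulo $2\pi$. There $\Theta$ is within $\eta$ of $0$, so $|\partial_s\Phi|\leq|\partial_s\Phi(s,0)|+o(1)$. A circle which is not a parallel takes each value of $r$ at most twice. So this part contributes at most $2h+o(1)$.
\item[(iii)] The remaining part of $\beta$ lies within $\eta$ of the compact arc $\{\alpha=r+\pi,\ \frac14\leq r\leq\frac34\}$. Its Euclidean length tends to zero uniformly. Otherwise there would be $\eta_n\to0$ and circles $\beta_n$ violating this, converging to a circle, a line or a point. The limit meets the spiral arc in a finite set, and the parts of $\beta_n$ in question accumulate only there. A circle has length at most $2\pi\varepsilon$ inside a ball of radius $\varepsilon$, which is a contradiction. Since $s'\leq3$, this part contributes $o(1)$.
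\end{enumerate}

For small $\eta$, the length of $G(\beta\cap B)$ is therefore at most $2h$ plus a universal multiple of $L(c)$. The term $2h$ is absent for parallels. Near $\partial B$ the differentials of both $G$ and $F_0$ are bounded by a universal multiple of $L(c)$. So the crease along $\partial B$ can be smoothed in a thin collar, keeping a bound of this form. Adding the contributions of $P$ and of the caps gives (\ref{eq-circles}).
\end{proof}

The following families will be used repeatedly. Let $k=3$ and $\{i,j,l\}=\{1,2,3\}$. Consider the parallels of $B_j$, then the pencil of disjoint circles going from $\partial B_j$ to $\partial B_l$, and then the parallels of $B_l$. This nested family sweeps the round sphere out, and $I(\beta)\subset\{i\}$ for each of its circles. Its image under $F$, wherever defined, is denoted by $\sigma_i$. By (\ref{eq-circles}),
\begin{equation}\label{eq-sigma}
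L\leq2h_i+C_0L(c)\qquad\text{along }\sigma_i .
\end{equation}

\section{Finding three geodesics}\label{sec-three}

\subsection{Proposition}\label{prop-legs}
{\em Let $c$ be a figure eight, or an isolated simple closed geodesic with two repelling sides. Suppose that all disks of $c$ are $2L(c)$-legs, and put $E=C_0L(c)$. Then $M$ has three distinct simple closed geodesics of length at most $2D+5E$. If $c$ is a figure eight, then $M$ has a simple closed geodesic of length at most $D+E$.}

\begin{proof}
Label the legs so that $h_1\geq h_2\geq h_3$, with $h_3=0$ if $k=2$. The legs are disjoint, so
$$
h_i+h_j\leq d(x_i,x_j)\leq D\qquad\text{for }i\neq j .
$$
If $k=3$, it follows that $2h_3\leq D$. The last assertion is then a consequence of (\ref{eq-sigma}) for $\sigma_3$ and of Theorem \ref{thm-flow}(c).

If $h_3\leq2E$, then (\ref{eq-circles}) bounds the image of every circle by $2D+5E$, and Theorem \ref{thm-flow}(c) gives the three geodesics. From now on, assume that $h_3>2E$. It can also be assumed that only finitely many simple closed geodesics have length at most $2D+5E$.

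Let $\Sigma_i\subset\Pi$ be the set of curves which pass through $x_i$ and separate the other two tips. Two simple lower bounds hold.
\begin{enumerate}
\item[(i)] A curve in $\Sigma_i$ is not contained in $R_i$. So its length is at least $2h_i$.
\item[(ii)] A closed curve through $x_i$ and $x_j$ has length at least $2(h_i+h_j)$.
\end{enumerate}
Fix $0<\delta<2h_3$, and suppose that
\begin{equation}\label{eq-range}
\delta<b\leq2h_i+2\min_{j\neq i}h_j .
\end{equation}
The curves through $x_i$ form a closed hypersurface of $\Pi^b$. By (ii), none of them contains another tip. So the property of separating the other two tips is locally constant on this hypersurface. Therefore $\Sigma_i\cap\Pi^b$ is itself a closed hypersurface of $\Pi^b$, and by (i) it is disjoint from $\Pi^\delta$. Counting crossings with it modulo $2$ defines a homomorphism
$$
y_i:V_b(b)\longrightarrow\mathbb Z_2 ,
$$
which vanishes on $V_b(a)$ for $a\leq2h_i$.

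Remove from $\sigma_i$ its two ends, so that it starts and finishes at tiny curves around the other two tips. Put $b_i=2h_i+2E$. By (\ref{eq-sigma}), $\sigma_i$ defines a class in $V_b(b)$ whenever $b\geq b_i$. It crosses $\Sigma_i$ exactly once, and none of its curves passes through another tip. Hence, whenever both $y_j$ and the class of $\sigma_i$ are defined,
$$
y_j(\sigma_i)=1\ \text{ if }i=j,\qquad y_j(\sigma_i)=0\ \text{ if }i\neq j .
$$
There are two cases.

Suppose first that $b_2>2h_1$. Then $b_1<2h_2+4E<2(h_2+h_3)$. So $b=b_1$ satisfies (\ref{eq-range}) for $i=1,2,3$, and the classes of $\sigma_1,\sigma_2,\sigma_3$ are independent in $V_b(b)$. Proposition \ref{prop-morse} gives three simple closed geodesics of length less than $b_1$.

Suppose now that $b_2\leq2h_1$. The value $b=b_2$ satisfies (\ref{eq-range}) for $i=2,3$. So $\sigma_2$ and $\sigma_3$ are independent at this level, and there are two simple closed geodesics of length less than $b_2$. The value $b=b_1$ satisfies (\ref{eq-range}) for $i=1$. Since $y_1(\sigma_1)=1$, the class of $\sigma_1$ is not in $V_b(2h_1)$. Proposition \ref{prop-morse} gives a simple closed geodesic with length in $[2h_1,b_1)$, which is different from the other two.

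In both cases the lengths are less than $b_1\leq2D+2E$.
\end{proof}

The construction of legs can be obstructed by a geodesic with two attracting sides. In that situation the next result applies to each side.

\subsection{Proposition}\label{prop-stable}
{\em Let $S\subset M$ be a disk bounded by an isolated simple closed geodesic $\gamma$, whose side facing $S$ is attracting. Put $\ell_0=2(\omega+L(\gamma))$. Then the interior of $S$ contains a simple closed geodesic of length at most $\Lambda=2D+(C_0+1)\ell_0$.}

\begin{proof}
Suppose that it does not. Proposition \ref{prop-inside} then gives a figure eight $c\subset int(S)$ of length at most $\ell_0$. Choose its disks so that $N\subset int(S)$. One of them, say $R_1$, contains $M\setminus int(S)$. The other two lie in $int(S)$, and they are $2L(c)$-legs by Lemma \ref{lem-leg}.

Apply Proposition \ref{prop-param} with $I=\{2,3\}$. The available part of $\sigma_3$ is a path of simple curves in $int(S)$, going from $\partial R_1$ to a tiny curve around $x_2$. By (\ref{eq-sigma}), these curves have length at most $\Lambda$.

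Run the curve shortening flow from each of them. The evolving curves stay in $int(S)$. By assumption, each one either shrinks to a point or subconverges to $\gamma$. Both conditions are open. A curve of the first kind eventually lies in a small convex ball, and so do the nearby curves. A curve of the second kind eventually becomes essential in a collar of $\gamma$ bounded by an attracting leaf. So do the nearby curves, and they can neither leave the collar nor shrink to a point in it.

The tiny curve is of the first kind. The convex curve $\partial R_1$ stays essential in the annulus $R_1\cap S$, so it is of the second kind. This contradicts the connectedness of the path.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and two examples}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $C=60(C_0+1)$. Let $c_0$ be the geodesic given by Theorem \ref{thm-width}.

The bound for the shortest simple closed geodesic is proved first. If some simple closed geodesic has length at most $\omega$, there is nothing to show. Otherwise $c_0$ is a figure eight, and its disks are legs by Lemma \ref{lem-leg}. Proposition \ref{prop-legs} gives a simple closed geodesic of length at most $D+C_0\omega$.

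It remains to find three distinct simple closed geodesics of length at most $2D+C\omega$. Suppose, by contradiction, that there are at most two. In particular, those of length at most $12\omega$ are isolated.

If one of the latter had two attracting sides, Proposition \ref{prop-stable} would give one more geodesic in the interior of each side, of length at most $2D+26(C_0+1)\omega$. This would make three. Therefore no simple closed geodesic of length at most $12\omega$ has two attracting sides.

Call a closed geodesic {\em good} if it is a figure eight, or if it is simple and isolated with two repelling sides. We claim that there is a good geodesic $c$ with $L(c)\leq12\omega$.

If $c_0$ is not good, it is simple and has an attracting side. Proposition \ref{prop-inside}, applied to the disk on that side, gives a geodesic $c_1$ disjoint from $c_0$ with $L(c_1)\leq4\omega$. If $c_1$ is not good either, let $S$ be the closure of the component of $M\setminus(c_0\cup c_1)$ on the attracting side of $c_1$. It is either the disk bounded by $c_1$ which does not contain $c_0$, or the annulus between the two curves. In both cases the sides facing $S$ are attracting. Proposition \ref{prop-inside} gives a geodesic $c_2\subset int(S)$ with
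$$
L(c_2)\leq2(\omega+\omega+4\omega)=12\omega .
$$
It cannot be a third simple closed geodesic, so it is a figure eight. This proves the claim.

By Lemma \ref{lem-leg}, all disks of $c$ are $2L(c)$-legs. Proposition \ref{prop-legs} now gives three distinct simple closed geodesics of length at most $2D+60C_0\omega$, which is a contradiction.
\end{proof}

\begin{proof}[Optimality of the first coefficient]
Start with the complete hyperbolic sphere with three cusps. It has area $2\pi$ and no simple closed geodesics. Truncate each cusp at distance $H$ beyond its horocycle of length one. Close it smoothly with a rotationally symmetric cap of area and diameter at most one, whose parallels decrease strictly in length towards the tip.

The resulting sphere has bounded area, and $2H\leq D\leq2H+O(1)$ as $H\to\infty$. A simple closed geodesic must meet a cap, since otherwise it would be a simple closed geodesic of the hyperbolic surface. It cannot stay beyond the corresponding horocycle of length one, because that region is foliated by strictly convex curves. Hence its length is at least $2H\geq D-O(1)$, while $\omega$ and $\sqrt A$ remain bounded.
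\end{proof}

\begin{proof}[Optimality of the second and third coefficients]
Consider the ellipsoid of revolution with semi-axes $a,a,1$, where $a<1$. Write the distance to the axis as $r=a\cos\phi$. Arc length along a meridian satisfies $ds>a\,d\phi$, except at the poles.

A geodesic other than the equator and the meridians has a Clairaut constant $\nu\in(0,a)$. Its longitude is monotone, and between consecutive crossings of the equator the longitude changes by
$$
\int\frac{\nu\,ds}{r\sqrt{r^2-\nu^2}}>\int\frac{\nu\,a\,|d\phi|}{r\sqrt{r^2-\nu^2}}=\pi .
$$
The last integral is the corresponding quantity for the round sphere of radius $a$. If the geodesic is closed, it crosses the equator at least twice, so it winds more than once around the axis. It is then not simple.

Thus every simple closed geodesic other than the equator is a closed meridian, whose length is $2D$. As $a\to0$, one has $D\to2$, while $\omega$ and $\sqrt A$ tend to zero. This completes the proof of Corollary \ref{cor-main}.
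\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} F. Balacheff, C. Croke and M. Katz, \emph{A Zoll counterexample to a geodesic length conjecture}, Geom. Funct. Anal. 19 (2009).

\bibitem{BalSab} F. Balacheff and S. Sabourau, \emph{Diastolic and isoperimetric inequalities on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{Ban} V. Bangert, \emph{Closed geodesics on complete surfaces}, Math. Ann. 251 (1980).

\bibitem{CalCao} E. Calabi and J. Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992).

\bibitem{ChoMan} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. Inst. Hautes \'Etudes Sci. 137 (2023).

\bibitem{Cro} C. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988).

\bibitem{DMMS} G. De Philippis, M. Marini, M. Mazzucchelli and S. Suhr, \emph{Closed geodesics on reversible Finsler 2-spheres}, J. Fixed Point Theory Appl. 24 (2022).

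\bibitem{DonMon} S. Donato and R. Montezuma, \emph{The first width of non-negatively curved surfaces with convex boundary}, arXiv:2211.14815.

\bibitem{Gra} M. Grayson, \emph{Shortening embedded curves}, Ann. of Math. 129 (1989).

\bibitem{GroMey} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969).

\bibitem{LNR} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Lengths of three simple periodic geodesics on a Riemannian 2-sphere}, Math. Ann. 367 (2017).

\bibitem{Mae} M. Maeda, \emph{The length of a closed geodesic on a compact surface}, Kyushu J. Math. 48 (1994).

\bibitem{MSS1} J. Marx-Kuo, L. Sarnataro and D. Stryker, \emph{Index, intersections, and multiplicity of min-max geodesics}, arXiv:2410.02580.

\bibitem{MSS2} J. Marx-Kuo, L. Sarnataro and D. Stryker, \emph{Improved index and intersection bounds for min-max geodesics}, arXiv:2611.08450.

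\bibitem{NabRot} A. Nabutovsky and R. Rotman, \emph{The length of the shortest closed geodesic on a 2-dimensional sphere}, Int. Math. Res. Not. (2002).

\bibitem{Sab} S. Sabourau, \emph{Filling radius and short closed geodesics of the 2-sphere}, Bull. Soc. Math. France 132 (2004).

\bibitem{Son} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023).

\end{thebibliography}

\end{document}
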